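\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{ex}[te]{Example}

\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\o{\omega}
\def\h{{\mathfrak h}}
\def\fc{{\mathfrak c}}
\def\B{{\mathbb B}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\I{{\mathcal I}}
\def\la{\langle}
\def\ra{\rangle}
\def\rs{{\upharpoonright}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\rp}{rp}
\DeclareMathOperator{\Coll}{Coll}

\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf A SHORT PROOF OF THE FACTORIZATION OF\\[1mm] POSETS OF COPIES OF COUNTABLE ORDINALS}
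\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For an infinite countable ordinal $\a$, let $\P(\a)$ be the set of subsets of $\a$ of order type $\a$.
Kurili\'c described the separative quotient of $\la \P(\a),\subset\ra$ as a product of iterated reduced powers.
He also proved that this poset is forcing equivalent to $(P(\o)/\Fin)^+$ followed by an $\o_1$-closed separative forcing,
and to $(P(\o)/\Fin)^+$ alone if $\h=\o_1$.
We give a short proof of these results.
One diagonal selection, the same for all indecomposable ordinals, yields the two-step iteration
together with the closure and the atomlessness of its second iterand.
The theory of scattered linear orders, Fubini products and ultrapowers are not needed.
\end{abstract}

\section{Introduction}\label{S1}
A {\it copy} of an ordinal $\a$ is a subset of $\a$ of order type $\a$, and $\P(\a)$ denotes the set of all copies, ordered by inclusion.
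The poset $\P(\o)$ is forcing equivalent to $(P(\o)/\Fin)^+$.
For larger countable ordinals the situation is described by the following result.

\begin{te}\rm\label{Tmain}
(Kurili\'c \cite{Kord}) Let $\a$ be an infinite countable ordinal.

(a) The separative quotient of $\P(\a)$ is a finite product, determined by the Cantor normal form of $\a$,
of positive parts of iterated reduced powers of the algebras $P(\o^\g)/\I_{\o^\g}$, where $\g\in\Lim\cup\{1\}$.
(The formula is given in Theorem \ref{Tsq}.)

(b) $\P(\a)$ is forcing equivalent to an iteration $(P(\o)/\Fin)^+\ast\pi$,
where $\pi$ is forced to be $\o_1$-closed and separative and, if $\a\geq\o+\o$, atomless.

(c) If $\h=\o_1$, then $\P(\a)$ is forcing equivalent to $(P(\o)/\Fin)^+$.
\end{te}

In \cite{Kord}, part (a) is obtained from Laver's analysis of scattered linear orders \cite{Lav},
results of \cite{Kscatt} and a computation with Fubini products.
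Most of the work goes into (b), where the factors $\P(\o^\d)$ are handled in two different ways.
For successor $\d$ the proof uses Hern\'andez-Hern\'andez's factorization of reduced powers \cite{Her} and properties of ultrapowers.
For limit $\d$ it constructs a complete embedding, computes the reductions, identifies the quotient forcing and its separative modification,
and derives the closure of that forcing from the main theorem of \cite{Kscatt}.
The sequel \cite{Kunc} proves the product decomposition directly.
It also shows, for a class of ordinals including the countable ones, that $\sq\P(\a)$ is $\o_1$-closed and completely embeds $(P(\o)/\Fin)^+$,
while (b) and (c) are recalled there from \cite{Kord}.
We note that the $\o_1$-closure of $(P(\o^\d)/\I_{\o^\d})^+$ also follows from Farah's results on countably saturated quotients \cite{Far}.

Our purpose is to prove Theorem \ref{Tmain} directly.
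Section \ref{S3} contains a test for being a copy of $\o^\d$, and the proof of (a).
In Section \ref{S4} we factorize $\P(\o^\d)$, for all countable $\d>0$ at once,
and obtain the same explicit second iterand as in \cite{Kord}.
Parts (b) and (c) follow in Section \ref{S5}.
For (a) and (b) we use only ordinal arithmetic and generalities on forcing.
For (c) we use, as \cite{Kord} does, two classical facts about collapsing.

Several ingredients are due to Kurili\'c (numbers refer to the arXiv versions of his papers).
The test (\ref{Etest}) and the ideal $\I_G$ come from \cite{Kord}, and the proof of Lemma \ref{Lprod} is essentially that of \cite[Theorem 3.2]{Kunc}.
Lemma \ref{Ldiag} merges two of his selections: the one producing reductions in \cite[Claim 4.7]{Kord} and the one producing lower bounds in \cite[Section 3]{Kscatt}.
The simplification consists in making the two selections simultaneously,
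and in mapping the iteration densely into $(P(\o^\d)/\I_{\o^\d})^+$ by an explicit formula.
This removes both the division into cases and the analysis of an abstract quotient forcing.

\section{Preliminaries}\label{S2}
We collect here the standard facts on which the proof rests.
The order type of a set $A$ of ordinals is $\type(A)$, and $\Lim$ is the class of non-zero limit ordinals.
Put $\I_\a=\{A\subset\a:\type(A)<\a\}$; thus $\P(\a)=P(\a)\setminus\I_\a$.

\begin{fac}\rm\label{Ford}
(a) If $f:\a\to\a$ is strictly increasing, then $f(\xi)\geq\xi$ for all $\xi<\a$. No ordinal embeds in a smaller one.

(b) A finite sum of ordinals below $\o^\d$ is below $\o^\d$. Every non-empty final segment of $\o^\d$ has type $\o^\d$.

(c) If $\d>0$, then $\o^\d=\sup_{\e<\d}\o^{\e+1}$. Also $2\cdot\o^\d=\o^\d$, so the even and the odd elements of $\o^\d$ form two disjoint copies of $\o^\d$.

(d) Every ordinal has a unique normal form $\o^{\e_1}+\dots+\o^{\e_l}$, where $l\in\o$ and $\e_1\geq\dots\geq\e_l$.
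\end{fac}

A pre-order $\P$ is {\it $\o_1$-closed} if every decreasing $\o$-sequence in it has a lower bound.
It is {\it atomless} if every condition has two incompatible extensions,
and {\it separative} if $p\not\leq q$ implies that some extension of $p$ is incompatible with $q$.
Its separative quotient is $\sq\P$.
We write $\P\equiv\Q$, and say that $\P$ and $\Q$ are {\it forcing equivalent}, if their Boolean completions are isomorphic;
they then have the same generic extensions.
For a Boolean algebra $\B$, the poset $\B^+$ of non-zero elements is separative.
The next fact is folklore (see \cite{Kun} for background).

\begin{fac}\rm\label{Ffor}
(a) $\P\equiv\sq\P$ and $\sq(\P\times\Q)\cong\sq\P\times\sq\Q$.
If $\I$ is a proper ideal on $X$, then $\sq\la P(X)\setminus\I,\subset\ra\cong(P(X)/\I)^+$.

(b) If $e:\P\to\Q$ has dense range and $p\leq p'\Leftrightarrow e(p)\leq e(p')$, for all $p,p'\in\P$, then $\P\equiv\Q$.

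(c) An $\o_1$-closed forcing adds no $\o$-sequences of elements of the ground model.

(d) A finite product of $\o_1$-closed separative posets is $\o_1$-closed and separative. It is atomless if one of the factors is.

(e) If $\P\equiv\Q\ast\pi$, then $\P\times\R\equiv\Q\ast(\pi\times\check{\R})$.
\end{fac}

As usual, $\h$ is the distributivity number of $(P(\o)/\Fin)^+$, and $\Coll(\o_1,\fc)$ is the poset $\la{}^{<\o_1}\fc,\supset\ra$.
The following is used only in Theorem \ref{Th}.

\begin{fac}\rm\label{Fcol}
(a) (Balcar, Pelant and Simon \cite{BPS}) Forcing with $(P(\o)/\Fin)^+$ adds a surjection from $\h^V$ onto $\fc^V$.

(b) (See \cite[Section 14]{Cum}) If an atomless, separative, $\o_1$-closed poset of size at most $\fc$
forces that there is a surjection from $\o_1$ onto $\fc^V$, then it is forcing equivalent to $\Coll(\o_1,\fc)$.
\end{fac}
In (b), every condition has $\fc$ pairwise incompatible extensions, namely lower bounds of the branches of a binary tree of conditions.
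So (b) is an instance of the usual characterization of the collapse.

\section{The product formula for $\sq\P(\a)$}\label{S3}
The {\it reduced power} $\rp(\B)$ of a Boolean algebra $\B$ is the quotient of $\B^\o$ by the ideal of sequences which are eventually $0$.
Let $\rp^0(\B)=\B$ and $\rp^{r+1}(\B)=\rp(\rp^r(\B))$.
For $\d>0$ we write $\B_\d=P(\o^\d)/\I_{\o^\d}$; that $\I_{\o^\d}$ is an ideal is classical and is reproved in Lemma \ref{Lideal}.
Here is the precise form of Theorem \ref{Tmain}(a).

\begin{te}\rm\label{Tsq}
Let $\a=\o^{\g_n+r_n}s_n+\dots+\o^{\g_0+r_0}s_0+k$ be countable,
where $k,r_i\in\o$, $0<s_i<\o$, $\g_i\in\Lim\cup\{1\}$ and $\g_n+r_n>\dots>\g_0+r_0$. Then
$$
\sq\P(\a)\cong\prod_{i=0}^n\Big(\big(\rp^{r_i}(\B_{\g_i})\big)^+\Big)^{s_i}.
$$
\end{te}
We derive it after four lemmas.

\begin{lem}\rm\label{Lsum}
Let $\d>0$ and $\b_n<\o^\d$, for $n\in\o$.
Then $\sum_{n\in\o}\b_n=\o^\d$ iff for each $\e<\d$ there are infinitely many $n$ with $\b_n\geq\o^\e$.
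\end{lem}
\dok
By Fact \ref{Ford}(b) the sum is at most $\o^\d$.
If the condition holds, then the sum is at least $\o^\e\o=\o^{\e+1}$ for every $\e<\d$, so it equals $\o^\d$.
If $\e<\d$ and $\b_n<\o^\e$ for all $n\geq m$, then the sum is at most $\b_0+\dots+\b_{m-1}+\o^\e<\o^\d$.
\kdok

For a countable $\d>0$ we fix a sequence $\la\d_n:n\in\o\ra$ in $\d$.
If $\d$ is a successor, every $\d_n$ is its predecessor.
If $\d$ is a limit, the sequence is increasing and cofinal in $\d\setminus\{0\}$.
In either case,
\begin{equation}\label{Eseq}
\mbox{for each }\e<\d\mbox{ we have }\d_n\geq\e\mbox{ for all but finitely many }n.
\end{equation}
By Lemma \ref{Lsum}, $\o^\d$ is the union of consecutive intervals $L_0<L_1<\cdots$ with $\type(L_n)=\o^{\d_n}$, which we call {\it blocks}.
For $A\subset\o^\d$ we have $\type(A)=\sum_{n}\type(A\cap L_n)$, so the same lemma gives
\begin{equation}\label{Etest}
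A\notin\I_{\o^\d}\;\Leftrightarrow\;\forall\e<\d\;\;\{n:\type(A\cap L_n)\geq\o^\e\}\mbox{ is infinite}.
\end{equation}
In particular, a set meeting only finitely many blocks belongs to $\I_{\o^\d}$.

\begin{lem}\rm\label{Lideal}
$\I_{\o^\d}$ is an ideal, for each countable $\d$.
\end{lem}
\dok
It suffices to show that $\o^\d=A\cup B$ implies that $A$ or $B$ has type $\o^\d$.
We use induction on $\d$, the case $\d=0$ being trivial.
For every $n$, one of the sets $A\cap L_n$ and $B\cap L_n$ has type $\o^{\d_n}$, by the induction hypothesis.
One of the two alternatives occurs infinitely often, and (\ref{Eseq}) and (\ref{Etest}) apply.
\kdok

\begin{lem}\rm\label{Lrp}
$\B_{\e+1}\cong\rp(\B_\e)$, for each countable $\e>0$.
\end{lem}
\dok
For $A\subset\o^{\e+1}$ let $A^n=\{\xi<\o^\e:\o^\e n+\xi\in A\}$; this set is a translate of $A\cap L_n$.
The map sending $A$ to the class of $\la[A^n]:n\in\o\ra$ is a Boolean homomorphism of $P(\o^{\e+1})$ onto $\rp(\B_\e)$.
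Its kernel consists of the sets $A$ such that $\type(A\cap L_n)<\o^\e$ for all but finitely many $n$.
By (\ref{Etest}), this is $\I_{\o^{\e+1}}$.
\kdok

\begin{lem}\rm\label{Lprod}
If $\a=\o^{\e_1}+\dots+\o^{\e_l}$, where $\e_1\geq\dots\geq\e_l\geq0$, then $\P(\a)\cong\prod_{j=1}^l\P(\o^{\e_j})$.
\end{lem}
\dok
Let $X_1<\dots<X_l$ be the intervals of $\a$ corresponding to the summands, and let $Y_j=\bigcup_{i\geq j}X_i$.
By the uniqueness of normal forms, $\type(Y_{j+1})<\type(Y_j)$.
Let $f:\a\to\a$ be strictly increasing and $\xi\in X_j$.
Then $f(\xi)\in Y_j$, because $f(\xi)\geq\xi$.
Moreover $f(\xi)\notin Y_{j+1}$, since otherwise $f$ would embed the interval $[\xi,\a)$, which is isomorphic to $Y_j$ by Fact \ref{Ford}(b), in $Y_{j+1}$.
Thus $f[X_j]\subset X_j$ for all $j$.
It follows that $A\subset\a$ is a copy of $\a$ iff $A\cap X_j\cong X_j$ for all $j$,
and $A\mapsto\la A\cap X_j:1\leq j\leq l\ra$ gives the isomorphism.
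\kdok

\noindent
{\bf Proof of Theorem \ref{Tsq}.}
Apply Lemma \ref{Lprod} and discard the $k$ one-element factors $\P(1)$.
By Fact \ref{Ffor}(a) we obtain
\begin{equation}\label{Eprod}
\textstyle\sq\P(\a)\cong\prod_{i=0}^n(\B_{\g_i+r_i}^+)^{s_i},
\end{equation}
and $r_i$ applications of Lemma \ref{Lrp} give $\B_{\g_i+r_i}\cong\rp^{r_i}(\B_{\g_i})$.
\hfill$\Box$

\section{Forcing with the algebra $\B_\d$}\label{S4}
Throughout this section $\d>0$ is a countable ordinal, $L=\o^\d$ and $\I=\I_{\o^\d}$. For $A\subset L$ and $S\subset\o$ let
$$\textstyle
A\rs S=A\cap\bigcup_{n\in S}L_n .
$$
We represent $(P(\o)/\Fin)^+$ by the pre-order $\Q=\la[\o]^\o,\subset^*\ra$.
The symbol $\Vdash$ refers to $\Q$, $\Gamma$ is the name for the generic filter, and checks over ground model sets are omitted.
Since $\Q$ is $\o_1$-closed, a generic $G$ is a non-principal ultrafilter on $\o$, and $P(L)$ and $P(L)^\o$ are the same in $V$ and in $V[G]$.
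In $V[G]$ let
$$
\I_G=\{A\subset L:\exists S\in G\;\;A\rs S\in\I\}.
$$
This is an ideal containing $\I$, because $G$ is a filter.
It is proper, because $L\rs S\notin\I$ for infinite $S$, by (\ref{Eseq}) and (\ref{Etest}).
Let $\pi_\d$ be the name for the poset $(P(L)/\I_G)^+$.
The next theorem is the conjunction of Propositions \ref{Peq} and \ref{Pcl} below.

\begin{te}\rm\label{Tind}
For each countable ordinal $\d>0$ we have:

(a) $\P(\o^\d)\equiv\B_\d^+\equiv\Q\ast\pi_\d$;

(b) $\pi_\d$ is forced to be separative and $\o_1$-closed and, if $\d>1$, atomless;

(c) $\B_\d^+$ is separative, $\o_1$-closed and atomless.
\end{te}
All three parts rest on the following selection.

\begin{lem}\rm\label{Ldiag}
Let $S\in[\o]^\o$, and let $A_0\supset A_1\supset\cdots$ be subsets of $L$ such that $A_k\rs S\notin\I$ for all $k$.
Then there are an infinite $T\subset S$ and a set $C\subset L$ such that

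(i) $C\setminus A_k\in\I$, for all $k\in\o$;

(ii) $C\notin\I$ and $T\Vdash C\notin\I_\Gamma$.

\noindent
If $\d>1$, then there are two disjoint such sets $C$, with the same $T$.
\end{lem}
\dok
By (\ref{Etest}), for each $k$ there are infinitely many $n\in S$ with $\type(A_k\cap L_n)\geq\o^{\d_k}$.
So we can choose $n_0<n_1<\cdots$ in $S$ and sets
$$
C_k\subset A_k\cap L_{n_k}\quad\mbox{with}\quad\type(C_k)=\o^{\d_k}.
$$
Let $T=\{n_k:k\in\o\}$ and $C=\bigcup_kC_k$.
The set $C\setminus A_k\subset\bigcup_{j<k}C_j$ meets only finitely many blocks, which gives (i).

If $U\subset\o$ and $U\cap T$ is infinite, then $C\rs U$ contains infinitely many of the sets $C_k$, so $C\rs U\notin\I$ by (\ref{Eseq}) and (\ref{Etest}).
This applies to $U=\o$ and to every member $U$ of a generic filter containing $T$, which gives (ii).

If $\d>1$, then all $\d_k$ are positive.
By Fact \ref{Ford}(c) each $C_k$ splits into two sets of type $\o^{\d_k}$, and either family of halves can serve in place of the sets $C_k$.
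\kdok

\begin{lem}\rm\label{Lforce}
For $S\in[\o]^\o$ and $A\subset L$ we have: $S\Vdash A\in\I_\Gamma$ iff $A\rs S\in\I$.
\end{lem}
\dok
If $A\rs S\in\I$, then $S$ itself witnesses $A\in\I_G$ whenever $S\in G$.
If $A\rs S\notin\I$, apply Lemma \ref{Ldiag} with $A_k=A$ for all $k$.
The resulting $T\subset S$ forces $C\notin\I_\Gamma$ and $C\setminus A\in\I_\Gamma$, so it forces $A\notin\I_\Gamma$.
\kdok

\begin{prop}\rm\label{Peq}
$\P(\o^\d)\equiv\B_\d^+\equiv\Q\ast\pi_\d$.
\end{prop}
\dok
The first equivalence is Fact \ref{Ffor}(a). For the second, let
$$
D=\{\la S,A\ra\in[\o]^\o\times P(L):S\Vdash A\notin\I_\Gamma\}.
$$
When $A$ is read as the name for its class modulo $\I_\Gamma$, the set $D$ is dense in $\Q\ast\pi_\d$, because $\Q$ adds no subsets of $L$.
By Lemma \ref{Lforce} its order is
\begin{equation}\label{Eord}
\la S,A\ra\leq\la S',A'\ra\;\Leftrightarrow\;S\subset^*S'\;\land\;(A\setminus A')\rs S\in\I .
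\end{equation}
By the same lemma, for $\la S,A\ra\in D$ and $U\subset S$ we have
\begin{equation}\label{Efin}
A\rs U\in\I\;\Leftrightarrow\;U\mbox{ is finite}.
\end{equation}
Hence the formula
$$
e(S,A)=[A\rs S]
$$
defines a map $e:D\to\B_\d^+$. For $\la S,A\ra,\la S',A'\ra\in D$ consider the identity
$$
(A\rs S)\setminus(A'\rs S')=\big(A\rs(S\setminus S')\big)\cup\big((A\setminus A')\rs S\big).
$$
The left side is in $\I$ iff $e(S,A)\leq e(S',A')$.
By (\ref{Efin}) and (\ref{Eord}), the right side is in $\I$ iff $\la S,A\ra\leq\la S',A'\ra$.
So $e$ preserves and reflects the order.

If $A\notin\I$, then by Lemma \ref{Lforce} the condition $\o$ does not force $A\in\I_\Gamma$.
So $\la S,A\ra\in D$ for some $S$, and $e(S,A)\leq[A]$.
Thus the range of $e$ is dense, and Fact \ref{Ffor}(b) applies.
\kdok

\begin{prop}\rm\label{Pcl}
Statements (b) and (c) of Theorem \ref{Tind} hold.
\end{prop}
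\dok
Both posets are positive parts of Boolean algebras, hence separative.
In both, a decreasing $\o$-sequence has representatives $A_0\supset A_1\supset\cdots$,
obtained by intersecting each given representative with the preceding ones.

(c) Lemma \ref{Ldiag} with $S=\o$ gives the lower bound $[C]$.
The poset is atomless because every copy of $\o^\d$ splits into two copies.

(b) Let $G$ be generic, and let $A_0\supset A_1\supset\cdots$ lie outside $\I_G$.
The sequence belongs to $V$, and some $S_0\in G$ forces that none of its terms is in $\I_\Gamma$.
For every infinite $S\subset^*S_0$, Lemma \ref{Lforce} gives $A_k\rs S\notin\I$ for all $k$, so Lemma \ref{Ldiag} applies to $S$.
The conditions $T$ provided by that lemma are therefore dense below $S_0$, and one of them is in $G$.
The class of the corresponding set $C$ is a lower bound of our sequence in $(P(L)/\I_G)^+$.
If $\d>1$, we obtain two incompatible lower bounds; for constant sequences this says that the poset is atomless.
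\kdok

\begin{ex}\rm\label{Xid}
Theorem \ref{Tind} gives both of the second iterands used in \cite{Kord}.
A set $A$ is in $\I_G$ iff there is $I\in\I$ such that $\{n:(A\setminus I)\cap L_n\neq\emptyset\}\notin G$.
Indeed, given a witness $S\in G$, take $I=A\rs S$; given $I$, take for $S$ the complement of the displayed set.
So for limit $\d$ parts (a) and (b) are exactly \cite[Theorem 4.1]{Kord}.
If $\d=\e+1>1$, then by (\ref{Etest}) we have $A\in\I_G$ iff $\{n:\type(A\cap L_n)<\o^\e\}\in G$.
In this case $P(L)/\I_G$ is the ultrapower $\B_\e^\o/G$, as in \cite{Her}.
\end{ex}

\section{Forcing with copies of an arbitrary countable ordinal}\label{S5}
It remains to put the factors together. The next two theorems are parts (b) and (c) of Theorem \ref{Tmain}.

\begin{te}\rm\label{Tit}
For each infinite countable ordinal $\a$ we have $\P(\a)\equiv(P(\o)/\Fin)^+\ast\pi$,
where $\pi$ is forced to be $\o_1$-closed and separative and, if $\a\geq\o+\o$, atomless.
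\end{te}
\dok
Let $\o^\d$ be the first term of the normal form of $\a$.
By (\ref{Eprod}), $\sq\P(\a)\cong\B_\d^+\times\R$, where $\R$ is a finite product of posets $\B_\e^+$, one for each remaining infinite term.
(The empty product has one element.)
By Theorem \ref{Tind}(a) and Fact \ref{Ffor}(e),
$$
\P(\a)\equiv\Q\ast(\pi_\d\times\check{\R}).
$$
By Theorem \ref{Tind}(c), $\R$ is $\o_1$-closed and separative, and it is atomless unless the product is empty.
It keeps these properties in the extension by $\Q$, since no $\o$-sequences in $\R$ are added.
By Theorem \ref{Tind}(b) and Fact \ref{Ffor}(d), $\pi=\pi_\d\times\check{\R}$ is forced to be $\o_1$-closed and separative.
If $\a\geq\o+\o$, then either $\d>1$ or $\a$ has a second infinite term.
So one of the two factors of $\pi$ is forced to be atomless, and hence so is $\pi$.
\kdok

\begin{te}\rm\label{Th}
If $\h=\o_1$, then $\P(\a)\equiv(P(\o)/\Fin)^+$ for each infinite countable ordinal $\a$.
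\end{te}
\dok
The poset $\sq\P(\a)$ has size at most $\fc$.
By (\ref{Eprod}) and Theorem \ref{Tind}(c) it is atomless, separative and $\o_1$-closed.
By Theorem \ref{Tit}, each of its generic extensions contains a generic filter on $(P(\o)/\Fin)^+$
and hence, by Fact \ref{Fcol}(a), a surjection from $\o_1$ onto $\fc^V$.
Fact \ref{Fcol}(b) now gives $\P(\a)\equiv\Coll(\o_1,\fc)$.
The case $\a=\o$ shows that $(P(\o)/\Fin)^+\equiv\Coll(\o_1,\fc)$ as well.
\hfill$\Box$

\end{document}
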